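\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On diameter perfect ternary codes obtained by one erasure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Krotov's theorem that every APN permutation of $2^m$
points yields a diameter perfect ternary code of length $2^m$, weight $2^m-1$
and distance $5$. We erase one position, named by a check sum, in each word of
an extended Hamming code, and read the distance from a single equation, without
case analysis.
\end{abstract}

\section{Introduction}

In a finite metric space $M$, a \emph{distance $d$ code} is a set $C$ of at
least two points whose smallest mutual distance is $d$. A nonempty set $B$
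considered with respect to its diameter is called an \emph{anticode}. When the
isometries of $M$ act transitively and the diameter of $B$ is less than $d$, the
code--anticode bound \cite{Del,AAK} says that
\begin{equation}\label{bound}
  |C|\cdot|B|\le |M|.
\end{equation}
The code $C$ is \emph{diameter perfect} if some such $B$ gives equality. We
exhibit the equality directly, so the bound itself is not used in the proofs.

Our space is the set $X^n$ of words of length $n$ over $\{0,1,*\}$ in which $*$
occurs exactly once, with the Hamming distance $d_H$. After renaming the
symbols, these are the ternary words of weight $n-1$. There are $n2^{n-1}$ of
them. Any one can be sent to any other by permuting the positions and exchanging
$0$ with $1$ in some positions.

The main theorem of Krotov \cite[Section 5]{Kro} constructs a diameter perfect
distance $5$ code in $X^n$, $n=2^m$, from an arbitrary almost perfect nonlinear
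(APN) permutation of $\mathbb F_2^m$. This note proves that theorem in full. The
codes and the anticode are Krotov's; our contribution is the shorter argument.

Section \ref{s2} contains the notation and the only lemma that we need.

In Section \ref{s3} we illustrate the method on the other family constructed in
\cite{Kro}, the perfect codes with distance $3$.

In Section \ref{s5}, which does not depend on Section \ref{s3}, we prove the
main theorem and compare the proof with the earlier ones.

\section{The space $X^n$ and erasures in binary words}\label{s2}

From now on $n=2^m\ge4$, and the positions are indexed by the elements of
$V\triangleq\mathbb F_2^m$. We identify a binary word with its support
$S\subseteq V$, so that $S+T$ is the symmetric difference. The word $S$ is
\emph{even} or \emph{odd} according to the parity of $|S|$. For a map
$f:V\to V$, the check sums
\[
  \sigma(S)\triangleq\sum_{i\in S}i,
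  \qquad
  \sigma_f(S)\triangleq\sum_{i\in S}f(i)
\]
are linear functions of $S$.

Denote by $S^a\in X^n$ the result of \emph{erasing} position $a$ of $S$, that
is, of writing $*$ there.

\begin{lemma}\label{erase}
Let $S,T$ be even words, $A=S+T$, and let $k$ be an even number such that
$d_H(S^a,T^b)\le k\le|A|$. Then $|A|=k$. If, in addition, $a\ne b$, then
$a,b\in A$.
\end{lemma}

\begin{proof}
Let $D$ be the set of positions where $S^a$ and $T^b$ differ. Outside
$D\cup\{a\}$ these words carry equal bits, so $A\subseteq D\cup\{a\}$. Thus
$k\le|A|\le k+1$, and $|A|=k$ by parity. If $a\ne b$, then $a,b\in D$; so
$A\subseteq D$, and $|D|\le k$ gives $A=D$.
\end{proof}

The codes of \cite{Kro} are made of sets $R(P,Q)$, where $P$ is an even coset
and $Q$ is an odd coset of extended Hamming codes. A word of $X^n$ belongs to
$R(P,Q)$ when the two ways of filling in its $*$ give a word of $P$ and a word
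of $Q$. In our notation,
\begin{equation}\label{R}
  R(P,Q)=\{S^a \mid S\in P,\ S+\{a\}\in Q\}.
\end{equation}
This formula serves only to identify the codes below with those of \cite{Kro}.

\section{Perfect codes with distance $3$}\label{s3}

Perfect distance $3$ codes in $X^n$ were found by Svanstr\"om \cite{Sva} and by
van Lint and Tolhuizen \cite{vLT}. The following family is the one in
\cite[Section 3.2]{Kro}. There $f$ is taken to be linear, and the code is
written as the union over $s\in V$ of the sets \eqref{R}, with $P$ the set of
even words with $\sigma=s$ and $Q$ the set of odd words with $\sigma=f(s)$.

\begin{theorem}[\cite{Kro}]\label{t3}
If both $f$ and $f+\mathrm{Id}$ are permutations of $V$, then
\[
  \{S^a \mid S\text{ is even},\ a=\sigma(S)+f(\sigma(S))\}
\]
is a perfect distance $3$ code in $X^n$.
\end{theorem}

\begin{proof}
Suppose that different even words $S,T$ give codewords $S^a,T^b$ at distance at
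most $2$. Put $s=\sigma(S)$, $t=\sigma(T)$. By Lemma \ref{erase}, $S+T$ has two
elements, so their sum $s+t$ is nonzero. As $f+\mathrm{Id}$ is injective,
$a\ne b$, and the lemma gives $S+T=\{a,b\}$. Now
$s+t=a+b=s+f(s)+t+f(t)$, contrary to the injectivity of $f$.

We thus have $2^{n-1}$ codewords with disjoint radius $1$ balls. Each ball has
$n$ elements, so the balls cover $X^n$. The distance $3$ is attained by
$\emptyset^a$ and $T^b$, where $T$ is any pair containing $a$.
\end{proof}

\section{Diameter perfect codes with distance $5$}\label{s5}

A map $f:V\to V$ is called \emph{APN} if, for each $u\ne0$ and each $v$, the
equation $f(x)+f(x+u)=v$ has at most two solutions $x$. A $4$-set with zero sum
is the same thing as a union of two different pairs $\{x,x+u\}$, $\{y,y+u\}$.
So the definition can be restated in the familiar form
\begin{equation}\label{apn}
  |A|=4,\quad \sigma(A)=0
  \qquad\Longrightarrow\qquad \sigma_f(A)\ne0 .
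\end{equation}

Consider the extended Hamming code
\[
  P\triangleq\{S \mid S\text{ is even},\ \sigma(S)=0\}.
\]
It is linear and has no word of weight $2$. Its cardinality is $2^{n-1}/n$,
because $\sigma$ maps the even words onto $V$.

Given a permutation $f$ of $V$, Krotov's code is $R(P,Q)$, where $Q$ is an
arbitrary odd coset of $\{S\mid S\text{ is even},\ \sigma_f(S)=0\}$. Such a coset
consists of the odd words with $\sigma_f=\beta$, for some $\beta\in V$. Hence
\eqref{R} becomes
\begin{equation}\label{code}
  C\triangleq\{S^a \mid S\in P,\ f(a)=\sigma_f(S)+\beta\}.
\end{equation}
Each $S\in P$ determines exactly one position $a$ to be erased.

\begin{theorem}[\cite{Kro}]\label{t5}
For every APN permutation $f$ of $V$ and every $\beta\in V$, the set $C$ is a
diameter perfect distance $5$ code in $X^n$, of cardinality $2^{n-1}/n$.
\end{theorem}

\begin{proof}
Suppose that different $S,T\in P$ give codewords $S^a,T^b$ at distance at
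most~$4$. Then $A=S+T$ is a nonzero word of $P$, so $|A|=4$ by
Lemma~\ref{erase}. Adding the equations for $a$ and $b$ in \eqref{code}, we get
\begin{equation}\label{key}
  f(a)+f(b)=\sum_{i\in A}f(i).
\end{equation}
The right side is nonzero by \eqref{apn}. So $a\ne b$, and the lemma gives
$A=\{a,b,i,j\}$ with $i\ne j$. Now \eqref{key} reads $f(i)=f(j)$, which is
impossible for a permutation.

Hence $C$ consists of $|P|=2^{n-1}/n$ words at mutual distances at least $5$.
The value $5$ is attained: take the codeword $\emptyset^a$, and the codeword
$T^b$ obtained from an affine plane $T\in P$ through $a$. They agree outside
$T\cup\{b\}$.

Finally, let $B$ be the set of words of $X^n$ with at most one symbol $1$. They
all lie within distance $2$ of the zero word, so $B$ has diameter at most $4$.
There are $n$ places for $*$, and then $n$ ways to place or omit $1$. Therefore
$|C|\cdot|B|=(2^{n-1}/n)\cdot n^2=|X^n|$.
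\end{proof}

\begin{remark}
The APN condition cannot be weakened. If a permutation $f$ violates \eqref{apn}
on a set $A$, then \eqref{code} erases the same position in $\emptyset$ and in
$A$. The two resulting words are at distance $3$ or $4$.
\end{remark}

\begin{example}
The standard example (see \cite{CCZ}) is $f(x)=x^3$ on $V=GF(2^m)$. It is APN
because $f(x)+f(x+u)=ux^2+u^2x+u^3$ is a quadratic polynomial in $x$ for
$u\ne0$. For odd $m$ it is a permutation, since $3$ does not divide $2^m-1$.
Thus, for every odd $m\ge3$, we obtain a diameter perfect distance $5$ code by
erasing in each $S\in P$ the position $\bigl(\sum_{i\in S}i^3\bigr)^{1/3}$.
\end{example}

\begin{remark}
A code with these parameters was known for $n=8$ before \cite{Kro}, see
\cite{OS}. Theorem \ref{t5} also covers $n=64$, by the APN permutation found in
\cite{BDMW}. For $n=16$ no such code exists \cite{KOP}. To our knowledge,
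existence for even $m\ge8$ is open, and this note does not settle it. Other
families of diameter perfect constant-weight codes are described in \cite{Etz}.
\end{remark}

\subsection{Connection with the earlier proofs}

The proof in \cite{Kro} involves three binary codes: two extended Hamming codes
and their intersection. The words of $P$ are matched with those of $Q$ by the
covering property of Hamming codes. Pairs of ternary codewords are then divided
into four cases, according to the positions of the symbols $*$ and the distance
between the underlying words of $P$. The case of equal positions needs two more
facts. One is that the intersection has distance $6$, which is quoted from
\cite{CCZ}. The other, stated there without proof, is that the two words of $P$
lie in one coset of the intersection.

Krotov, \"Osterg{\aa}rd and Pottonen \cite[Lemmas 1 and 2]{KOP} characterize the
pairs of extended perfect codes, linear or not, that give distance $5$. Together
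with \eqref{apn}, their criterion provides a second route to the theorem. It
also matches two codes by a covering argument, and it treats equal and different
positions of $*$ separately.

In the proof above the position of $*$ is given by an equation, and
\eqref{key} holds for every pair of codewords. The covering argument, the
distance $6$ code, its cosets and the division into cases are no longer needed.
Each of the two hypotheses on $f$ is applied once to \eqref{key}: the APN
property separates $a$ from $b$, and injectivity gives the contradiction.

Two steps have antecedents in \cite{Kro}. The formula for $a$ in
Theorem~\ref{t3} appears there, in the proof for distance $3$, as the direction
of an edge of the hypercube; \eqref{code} is its analogue for distance $5$. The
final cancellation in \eqref{key} is the algebraic counterpart of the case in
which Krotov finds two words of $Q$ at distance $2$.

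\begin{thebibliography}{10}

\bibitem{AAK}
R.~Ahlswede, H.~K. Aydinian, and L.~H. Khachatrian.
On perfect codes and related concepts.
\emph{Des. Codes Cryptogr.}, 22:221--237, 2001.

\bibitem{BDMW}
K.~A. Browning, J.~F. Dillon, M.~T. McQuistan, and A.~J. Wolfe.
An APN permutation in dimension six.
In \emph{Finite Fields: Theory and Applications}, Contemp. Math. 518,
pages 33--42. Amer. Math. Soc., 2010.

\bibitem{CCZ}
C.~Carlet, P.~Charpin, and V.~Zinoviev.
Codes, bent functions and permutations suitable for DES-like cryptosystems.
\emph{Des. Codes Cryptogr.}, 15:125--156, 1998.

\bibitem{Del}
P.~Delsarte.
An algebraic approach to the association schemes of coding theory.
\emph{Philips Res. Rep. Suppl.}, 10, 1973.

\bibitem{Etz}
T.~Etzion.
Non-binary diameter perfect constant-weight codes.
\emph{IEEE Trans. Inform. Theory}, 68, 2022. arXiv:2109.00613.

\bibitem{Kro}
D.~S. Krotov.
On diameter perfect constant-weight ternary codes.
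\emph{Discrete Math.}, 308(14):3104--3114, 2008. arXiv:math/0509620.

\bibitem{KOP}
D.~S. Krotov, P.~R.~J. \"Osterg{\aa}rd, and O.~Pottonen.
Non-existence of a ternary constant weight $(16,5,15;2048)$ diameter perfect code.
\emph{Adv. Math. Commun.}, 10(2):393--399, 2016. arXiv:1408.6927.

\bibitem{vLT}
J.~van Lint and L.~Tolhuizen.
On perfect ternary constant weight codes.
\emph{Des. Codes Cryptogr.}, 18:231--234, 1999.

\bibitem{OS}
P.~R.~J. \"Osterg{\aa}rd and M.~Svanstr\"om.
Ternary constant weight codes.
\emph{Electron. J. Combin.}, 9(1):R41, 2002.

\bibitem{Sva}
M.~Svanstr\"om.
A class of perfect ternary constant-weight codes.
\emph{Des. Codes Cryptogr.}, 18:223--229, 1999.

\end{thebibliography}
\end{document}
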